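\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\bf On a short proof of dominance in point prediction for spherically symmetric models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
{\small
Let $X,Y,U$ follow a spherically symmetric model with unknown location and scale, and let $Y$ be predicted by $\delta(X,U)$ under loss $\rho(\|\delta-Y\|^2+\|U\|^2)$. Fourdrinier, Marchand and Strawderman (2018) showed that Stein-type predictors dominate $X$ for all model densities and all increasing concave $\rho$ at once. We prove this with one integration by parts on a ball, followed by Jensen's inequality. The model density cancels before any integral is computed, $\rho$ is never differentiated, and the moment assumptions of the original theorem are not needed. We also derive the consequence for Kullback-Leibler predictive density estimation, where the stated range of the shrinkage constant requires a correction.

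\vspace*{0.3cm}
\noindent {\it AMS 2020 subject classifications:} 62C20, 62F10, 62H12

\noindent {\it Keywords and phrases:} Concave loss; Dominance; Jensen's inequality; Kullback-Leibler; Point prediction; Predictive densities; Spherically symmetric.
}

\section{Introduction and preliminaries}

\noindent {\bf A.} A residual vector can make the gains from shrinkage insensitive to the sampling distribution. In prediction, they can be insensitive to the loss as well. Let $X,Y\in\R^d$ and $U\in\R^k$, $k\geq 1$, have joint density proportional to
\begin{equation}\label{model}
f\left(\eta\left(\|x-\mu\|^2+\frac{\|y-\mu\|^2}{\beta}+\frac{\|u\|^2}{1+\beta}\right)\right),
\end{equation}
with $\mu\in\R^d$ and $\eta>0$ unknown, and $\beta>0$ known. The risk of a predictor $\delta(X,U)$ of $Y$ is
\begin{equation}\label{risk}
\E\,\rho\left(\|\delta(X,U)-Y\|^2+\|U\|^2\right).
\end{equation}
The benchmark $X$ is to be compared with
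\begin{equation}\label{predictor}
\delta(X,U)=X+\frac{\alpha\|U\|^2}{k+2}\,g(X),\qquad 0<\alpha<\frac{1}{1+\beta},
\end{equation}
where $g:\R^d\to\R^d$ is weakly differentiable and satisfies the inequality of Stein (1981),
\begin{equation}\label{stein}
\|g\|^2+2\dv g\leq 0\quad\hbox{almost everywhere.}
\end{equation}
All we use of weak differentiability is that $g$ and $\dv g$ are locally integrable, and that $\int g'\nabla\varphi=-\int\varphi\,\dv g$ for every compactly supported $C^1$ function $\varphi$. (The usual definition, with $C^\infty$ test functions, gives this by mollification.)

\bigskip
\noindent {\bf B.} The main result of Fourdrinier, Marchand and Strawderman (2018, Theorem 2.1), hereafter FMS, is that (\ref{predictor}) dominates $X$ when $d\geq3$, $\rho$ is absolutely continuous, increasing and concave, and the risks, $\E\|g(X)\|^2$ and $\E\|U\|^4$ are finite. Their proof bounds $\rho$ by its tangent, as in Brandwein and Strawderman (1980, 1991), and conditions on $Y+\beta X$. It then applies a Stein identity for spherical densities twice, once in $X-Y$ and once in $U$. That identity is a separate result with its own integrability conditions, and it works through a tail integral of the conditional density, into which the factor $\rho'$ has to be absorbed.

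\bigskip
\noindent {\bf C.} We condition in addition on $\|X-Y\|^2+\|U\|^2$. This one variable determines the benchmark's loss and, together with $Y+\beta X$, the value of the model density. What is left is an inequality on a ball that involves neither $f$ nor $\rho$, and it follows from the definition of $\dv g$.

Two ingredients are borrowed. The linear change of variables is that of FMS. Conditioning on the radius in the presence of a residual vector is due to Cellier and Fourdrinier (1995), who used it for estimation under quadratic loss, and the integration by parts in (\ref{parts}) below is a conditional form of their identity; see Brandwein and Strawderman (2012, Section 4) for an account. Our contribution is to apply this conditioning to the argument of $\rho$, so that Jensen's inequality settles all the losses in one line.

\bigskip
\noindent {\bf D.} {\bf Section 2} contains the complete proof. {\bf Section 3}, which is not needed for it, treats predictive densities. Statement numbers of FMS refer to the arXiv version.

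\section{Results for point prediction}

\noindent Set $b=1+\beta$ and
$$
Z=X-Y,\qquad W=\frac{Y+\beta X}{b},\qquad D=\delta(X,U)-X,
$$
so that $X=W+Z/b$. The losses of $X$ and $\delta(X,U)$ are $\rho(T)$ and $\rho(T^*)$, with
$$
T=\|Z\|^2+\|U\|^2,\qquad T^*=T+2Z'D+\|D\|^2 .
$$
We first compare $T^*$ with $T$.

\begin{lemma}\label{key}
Under (\ref{model}), (\ref{predictor}) and (\ref{stein}), the conditional expectations below are finite and satisfy, almost surely,
\begin{equation}\label{keyineq}
\E(T^*\,|\,W,T)\;\leq\;T-\Big(\frac{1}{\alpha b}-1\Big)\,\E(\|D\|^2\,|\,W,T)\;\leq\;T.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} Substituting $X=W+Z/b$ and $Y=W-\beta Z/b$ turns the argument of $f$ in (\ref{model}) into $\eta\,(b\|W-\mu\|^2/\beta+T/b)$, a function of $(W,T)$ alone. Polar coordinates in $u$ contribute the factor $s^{k/2-1}$, where $s=\|u\|^2=t-\|z\|^2$. Hence, given $(W,T)=(w,t)$, the vector $Z$ has density
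$$
C\,(t-\|z\|^2)^{k/2-1}\quad\hbox{on the ball }\|z\|^2<t,
$$
with $C=C(t)>0$, and
$$
D=\frac{\alpha}{k+2}\,(t-\|Z\|^2)\,h(Z),\qquad\hbox{where } h(z)=g(w+z/b).
$$
By (\ref{stein}), $\|h\|^2\leq-2b\dv h$; in particular, $\|h\|^2$ is locally integrable. The function $\varphi(z)=(t-\|z\|^2)_+^{k/2+1}$ is $C^1$ with compact support, and $\nabla\varphi(z)=-(k+2)(t-\|z\|^2)_+^{k/2}\,z$. With $K=C\alpha/(k+2)^2$, we therefore have
$$
\E(\|D\|^2\,|\,w,t)=\alpha K\int\varphi\,\|h\|^2<\infty
$$
and
\begin{equation}\label{parts}
\E(2Z'D\,|\,w,t)=-2K\int h'\nabla\varphi=2K\int\varphi\,\dv h\leq-\frac{K}{b}\int\varphi\,\|h\|^2 .
\end{equation}
Adding the two and using $\alpha b<1$ gives (\ref{keyineq}). \qed

\bigskip
\noindent The theorem of FMS now follows.

\begin{theorem}\label{main}
Assume (\ref{model}), (\ref{predictor}) and (\ref{stein}). Let $\rho$ be nondecreasing and concave on $(0,\infty)$, and let the risks (\ref{risk}) of $X$ and $\delta(X,U)$ be finite. Then $\delta(X,U)$ dominates $X$, except in the trivial cases where $g=0$ a.e.\ or $\rho$ is constant, in which the two risks coincide.
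\end{theorem}

\noindent {\bf Proof.} Both $T$ and $T^*$ are at least $\|U\|^2$, which is positive a.s. By Jensen's inequality and Lemma \ref{key},
\begin{equation}\label{jensen}
\E\big(\rho(T^*)\,|\,W,T\big)\;\leq\;\rho\big(\E(T^*\,|\,W,T)\big)\;\leq\;\rho(T).
\end{equation}
Thus $\E\,[\rho(T^*)-\rho(T)]\leq0$ for all $(\mu,\eta)$.

It remains to find one $(\mu,\eta)$ with strict inequality. A nonconstant $\rho$ is strictly increasing on some interval $(0,t_0)$, by concavity. In view of (\ref{keyineq}), it is enough that $\mathbb{P}_{\mu,\eta}(T<t_0,\ g(X)\neq0)>0$. The law of $\eta T$ is parameter-free, so $\mathbb{P}_\eta(T<t_0)>0$ for large $\eta$. The law of $(X-\mu,T)$ is free of $\mu$, so for such $\eta$ Fubini's theorem gives
$$
\int_{\R^d}\mathbb{P}_{\mu,\eta}(T<t_0,\ g(X)\neq0)\,d\mu=\hbox{Leb}\{g\neq0\}\;\mathbb{P}_\eta(T<t_0)>0.
$$
The integrand is therefore positive for some $\mu$. \qed

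\bigskip
\noindent Theorem \ref{main} has the same class of predictors and the same range for $\alpha$ as the original. It makes no assumption on $\E\|g(X)\|^2$ or $\E\|U\|^4$, since the integration by parts takes place on a bounded set. Finiteness of the risks serves only to make $\rho(T^*)-\rho(T)$ integrable. The condition $d\geq3$ matters only for the supply of functions $g$, such as the James-Stein choice $g(x)=-2(d-2)x/\|x\|^2$.

Lemma \ref{key} also explains why the dominance is robust in two ways. The conditional law of $Z$ is the same for every $f$, and the inequality $\E(T^*|W,T)\leq T$ makes no reference to $\rho$.

\section{Implications for predictive density estimation}

\noindent Let $c>0$ be known, and let $(X_1,Y_1,U_1)$ have density
\begin{equation}\label{model1}
\eta^{d+k/2}f\left(\eta\,(\|x-\theta\|^2+\|y-c\theta\|^2+\|u\|^2)\right).
\end{equation}
To an estimator $\hat\theta=\hat\theta(X_1,U_1)$, associate the Student predictive density
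$$
q_{\hat\theta}(y)\;\propto\;\left(1+\frac{\|y-c\hat\theta\|^2}{(1+c^2)\|U_1\|^2}\right)^{-(d+k)/2},\qquad y\in\R^d .
$$
Its Kullback-Leibler risk is $\E\log\{q_{\theta,\eta}(Y_1|X_1,U_1)/q_{\hat\theta}(Y_1)\}$, where $q_{\theta,\eta}$ is the true conditional density of $Y_1$. The choice $\hat\theta=X_1$ gives the minimum risk equivariant benchmark. The reduction to logarithmic loss in the next proof is that of FMS.

\begin{theorem}\label{density}
In model (\ref{model1}), let $g$ be weakly differentiable, satisfy (\ref{stein}), and not vanish a.e. Let
$$
\hat\theta=X_1+\frac{a\|U_1\|^2}{k+2}\,g(X_1/c),\qquad 0<a<1/c .
$$
Then $q_{\hat\theta}$ dominates $q_{X_1}$, provided their Kullback-Leibler risks are finite.
\end{theorem}

\noindent {\bf Proof.} The triplet $X=X_1/c$, $Y=Y_1/c^2$, $U=\sqrt{1+c^2}\,U_1/c^2$ follows (\ref{model}) with $\mu=\theta/c$, $\beta=1/c^2$, and $c^2\eta$ in place of $\eta$. The predictor $\hat\theta/c$ has the form (\ref{predictor}) with $\alpha=ac^3/(1+c^2)$, so that $\alpha(1+\beta)=ac<1$. The normalizing constant of $q_{\hat\theta}$ does not involve $\hat\theta$, and hence
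$$
\log\frac{q_{X_1}(Y_1)}{q_{\hat\theta}(Y_1)}=\frac{d+k}{2}\,(\log T^*-\log T).
$$
The left side is integrable, and its mean is the risk of $q_{\hat\theta}$ minus that of $q_{X_1}$. The proof of Theorem \ref{main}, with $\rho=\log$, gives the result. \qed

\bigskip
\noindent Theorem 2.2 of FMS states the range $0<a<(1+c^2)/\{c^2(1+c)\}$, which results from taking $\beta=1/c$ in place of $1/c^2$. For $c\geq1$, their range is contained in ours. For $c<1$, it includes values $a>1/c$. The following example shows that the statement then fails, and that $1/c$ is the largest bound valid in all dimensions.

\begin{example}
{\rm Fix $c>0$ and $a>1/c$. Take the normal case of (\ref{model1}) with $\theta=0$, $\eta=1$ and $k=d\geq3$, and let $g(x)=-2(d-2)x/(1+\|x\|^2)$. This $g$ is smooth and bounded, so all the finiteness conditions hold, and
$$
-2\dv g(x)=4(d-2)\,\frac{d+(d-2)\|x\|^2}{(1+\|x\|^2)^2}\;\geq\;\|g(x)\|^2 .
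$$
With $V(\hat\theta)=\|Y_1-c\hat\theta\|^2/\{(1+c^2)\|U_1\|^2\}$, the risk of $q_{\hat\theta}$ minus that of $q_{X_1}$ is $d\,\Delta_d$, where
$$
\Delta_d=\E\log(1+V(\hat\theta))-\E\log(1+V(X_1)).
$$
Here $\hat\theta=\lambda X_1$ with
$$
\lambda=1-\frac{2ac\,(d-2)\|U_1\|^2}{(d+2)(c^2+\|X_1\|^2)} .
$$
As $d\to\infty$, the law of large numbers gives $\lambda\to1-2ac$ and
$$
V(\hat\theta)\to\kappa=\frac{1+c^2(1-2ac)^2}{1+c^2}>1
$$
in probability. On the other hand, $\E\,V(X_1)=d/(d-2)\to1$. Applying Fatou's lemma to the first term of $\Delta_d$ and Jensen's inequality to the second, we obtain $\liminf\Delta_d\geq\log(1+\kappa)-\log2>0$. Thus $q_{\hat\theta}$ does not dominate $q_{X_1}$ for large $d$.}
\end{example}

\section*{References}
\small
\begin{description}
\item Brandwein, A.C. \& Strawderman, W.E. (1980). Minimax estimation of location parameters for spherically symmetric distributions with concave loss. {\it Annals of Statistics}, {\bf 8}, 279--284.

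\item Brandwein, A.C. \& Strawderman, W.E. (1991). Generalizations of James-Stein estimators under spherical symmetry. {\it Annals of Statistics}, {\bf 19}, 1639--1650.

\item Brandwein, A.C. \& Strawderman, W.E. (2012). Stein estimation for spherically symmetric distributions: recent developments. {\it Statistical Science}, {\bf 27}, 11--23.

\item Cellier, D. \& Fourdrinier, D. (1995). Shrinkage estimators under spherical symmetry for the general linear model. {\it Journal of Multivariate Analysis}, {\bf 52}, 338--351.

\item Fourdrinier, D., Marchand, \'E. \& Strawderman, W.E. (2018). On efficient prediction and predictive density estimation for spherically symmetric models. arXiv:1807.04711.

\item Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. {\it Annals of Statistics}, {\bf 9}, 1135--1151.
\end{description}

\end{document}
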